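\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tL}{\tilde\Lambda}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title[Maximization of higher eigenvalues]{Maximization of higher eigenvalues without bubble trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadirashvili and Sire on the maximization of the $k$-th Laplace eigenvalue in a conformal class on a closed surface. The maximizing sequence comes from a nearest point problem in $L^2$. The masses of the atoms in its limit are computed from a localization identity, with no blow-up analysis.
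\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed connected Riemannian surface $(M,g)$, orientable or not, and write
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$$
for the eigenvalues of $-\Delta=-\Delta_g$. By a theorem of Korevaar \cite{Kor} (see also \cite{GNY}), each $\lambda_k$ is bounded on the set of smooth metrics of unit area conformal to $g$. This paper is about the way in which the supremum is approached.

Integrals are taken over $M$ with respect to the area measure $dA$ of $g$, unless another domain or measure is shown. For a probability density $\mu\in L^1(M)$, the eigenvalues of the metric $\mu g$ are
$$\lambda_k(\mu g)=\inf_F\ \sup_{f\in F\setminus\{0\}}\frac{\int|\nabla f|^2}{\int\mu f^2},$$
where $F\subset C^\infty(M)$ runs over the $(k+1)$-dimensional spaces on which the denominator is positive definite. Set
$$\tL_k(M)=\tL_k(M,[g])=\sup_\mu\lambda_k(\mu g).$$
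In particular $\tL_0(M)=0$. The sphere $\Sph^2$ always carries its round conformal class. The result to be proved is the main theorem of \cite{NS2}.

\begin{theorem}\label{main}
For every $k\ge2$ there are smooth positive probability densities $\mu_n$ on $M$ such that $\lambda_k(\mu_ng)\to\tL_k(M)$ and
$$\mu_n\,dA\ \rightharpoonup^*\ \mu_r\,dA+\sum_{i=1}^Kc_i\delta_{x_i},\qquad 0\le K\le k-1,$$
where the points $x_i$ are distinct and the following properties hold.
\begin{enumerate}
\item[(i)] The function $\mu_r$ is smooth and nonnegative. It has finitely many zeros unless it vanishes identically.
\item[(ii)] There are integers $j_0\ge0$ and $j_1,\dots,j_K\ge1$, with sum $k$, such that
$$A_r:=\int\mu_r=\frac{\tL_{j_0}(M)}{\tL_k(M)},\qquad c_i=\frac{\tL_{j_i}(\Sph^2)}{\tL_k(M)}.$$
\item[(iii)] There is a smooth minimizing harmonic map $\phi:M\to\Sph^{\ell-1}$ with $|\nabla\phi|^2=\tL_k(M)\mu_r$. Its components solve $-\Delta\phi^a=\tL_k(M)\mu_r\phi^a$, that is, they belong to the eigenspace of $(M,\mu_rg)$ for the eigenvalue $\tL_k(M)$.
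\end{enumerate}
\end{theorem}

Two points in the statement need comment. First, \cite{NS2} prints $K\ge1$. This must be read as allowing an empty singular part, as it is in the restatement \cite[Theorem 2.1]{NS3}: in some conformal classes no maximizing sequence has an atom (Remark \ref{noatom}). Second, \emph{minimizing} has its local meaning: on every sufficiently small disc, $\phi$ has the least energy among sphere-valued maps with its boundary values. A nonconstant map on $M$ cannot minimize among all maps, since constants have zero energy.

Nadirashvili and Sire derived the theorem from their work \cite{NS1} on the first eigenvalue, for which see also \cite{Pet1}. Detailed proofs of the alternative between existence and bubbling were given by Petrides \cite{Pet2} and by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}. Both construct a bubble tree. Vinokurov \cite{Vin1} shortened the convergence argument and the blow-up of the atoms. The shortest approach known to us is his later paper \cite{Vin3}. There a Clarke subdifferential formula, valid at the edge of the essential spectrum, is applied to the limit measure and gives a harmonic map into the unit sphere of $\ell^2$, while atoms are still handled by a bubbling analysis. The proof below needs no blow-up, no study of necks, no nonsmooth calculus and no infinite-dimensional target. Nor does it use the values of $\tL_j(\Sph^2)$.

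As in \cite{NS1,NS2}, we work with Schr\"odinger operators. For $V\in L^1(M)$ of any sign, put
$$Q_V(f)=\int\big(|\nabla f|^2-Vf^2\big).$$
For $\Omega\subset M$ open, let $N(V,\Omega)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which $Q_V$ is negative definite, and let $N(V)=N(V,M)$. For $t>0$, the inequality $\lambda_k(\mu g)\ge t$ is equivalent to $N(t\mu)\le k$. Hence
\begin{equation}\label{schr}
\tL_k(M)=\sup\Big\{\int V:\ V\in L^1(M),\ V\ge0,\ N(V)\le k\Big\}.
\end{equation}

The proof rests on two observations. The first is that, among all potentials with $N(V)\le k$, one nearest in $L^2$ to a large constant is given by a solution of the Ginzburg--Landau system. It is therefore smooth, and positive by the maximum principle. This yields the maximizing sequence. It also yields a quick proof that the condition $V\ge0$ can be dropped from \eqref{schr} for $V\in L^2$, a fact due for bounded $V$ to Grigor'yan, Nadirashvili and Sire \cite{GNS}. The second observation is that this fact makes bubble trees unnecessary. The error made in cutting or gluing a surface at a point is a negative potential of small integral, so it can simply be included in $V$.

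The Ginzburg--Landau system was brought into this subject by Karpukhin and Stern \cite{KS}, who obtained solutions by min-max for $k=1,2$. Other borrowed arguments are credited where they occur.

Besides Korevaar's bound and standard linear elliptic theory, we quote three classical results, all of which also enter \cite{KNPP}.
\begin{enumerate}
\item[(A)] For $V\in C^\infty(M)$, the multiplicity of the $j$-th eigenvalue of $-\Delta-V$ is bounded in terms of $j$ and the topology of $M$ \cite{Cheng,Bes,Nad1}.
\item[(B)] A weak solution $\phi\in H^1(M,\Sph^{\ell-1})$ of $-\Delta\phi=|\nabla\phi|^2\phi$ is smooth \cite{Hel}.
\item[(C)] If such a solution is not constant, then $\nabla\phi$ has finitely many zeros. This is the Hartman--Wintner theorem \cite{HW}, applied to the inequality $|\Delta\phi|\le C|\nabla\phi|$.
\end{enumerate}

\section{Proof of Theorem \ref{main}: the regular part}

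The number $N(V)$ is nondecreasing in $V$. For disjoint open sets $\Omega_i$ one has
\begin{equation}\label{add}
\sum_iN(V,\Omega_i)\le N(V).
\end{equation}
The condition $N(V)\le k$ is preserved under limits in the sense of distributions, because negative definiteness on a fixed finite-dimensional space of smooth functions is an open condition. In particular the set
$$\A_k=\{V\in L^2(M):\ N(V)\le k\}$$
is weakly sequentially closed. Since $H^1\subset L^4$ compactly, for $V\in L^2$ the form $Q_V$ is continuous on $H^1$, the operator $-\Delta-V$ has discrete spectrum, and $N(V)$ is the number of its negative eigenvalues.

\subsection{Step 1: Penalization}
Given a smooth function $\rho>0$, define
$$J_\rho(V)=\int\Big(V-\frac{V^2}{2\rho}\Big)=\frac12\int\rho-\frac12\int\frac{(V-\rho)^2}{\rho}.$$
We take $\rho$ constant everywhere except in Lemma \ref{onepoint}.

\begin{pro}\label{pen}
Let $k\ge1$. The functional $J_\rho$ attains its maximum on $\A_k$. Every maximizer $V$ is smooth and satisfies $0<V\le\rho$. Moreover there is a smooth map $u:M\to\R^\ell$, with $\ell$ depending only on $k$ and $M$, such that
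\begin{equation}\label{GL}
-\Delta u=Vu,\qquad V=\rho\,(1-|u|^2).
\end{equation}
\end{pro}

\begin{proof}
To maximize $J_\rho$ is to minimize the distance from $\rho$ to $\A_k$ in $L^2(dA/\rho)$. As $\A_k$ is nonempty and weakly sequentially closed, a maximizer $V$ exists.

Let $E=\ker(-\Delta-V)$ and $d=\dim E$. Diagonalizing a nonnegative quadratic form shows that any finite sum of squares of elements of $E$ is a sum of $d$ such squares. So $\mathcal C=\{|u|^2:u\in E^d\}$ is a convex cone in $L^2$. It is closed, because $E^d$ has finite dimension and a bound on $\int|u|^2$ bounds $u$.

We claim that $q=1-V/\rho$ belongs to $\mathcal C$, and argue by separation as in \cite{Nad2,KNPP}. If $q\notin\mathcal C$, there is $h\in L^2$ with $\int hq>0$ and $\int he^2\le0$ for all $e\in E$. After subtracting a small positive constant from $h$, we have
$$\int hq>0,\qquad \int he^2<0\quad\text{for all }e\in E\setminus\{0\}.$$
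Let $P\subset H^1$ be the closed span of the eigenfunctions of $-\Delta-V$ with positive eigenvalues. For $e\in E$, $p\in P$ and $t>0$ we get, with $H^1$ norms and constants $c,C,C'>0$,
\begin{align*}
Q_{V+th}(e+p)&=Q_V(p)-t\int h(e+p)^2\\
&\ge c\|p\|^2+t\big(c\|e\|^2-C\|e\|\|p\|-C\|p\|^2\big)\ge(c-C't)\|p\|^2.
\end{align*}
The space $E\oplus P$ has codimension $N(V)\le k$, so $V+th\in\A_k$ for small $t>0$. But the derivative of $J_\rho(V+th)$ at $t=0$ is $\int hq>0$, which contradicts maximality.

Thus $q=|u|^2$ with $u\in E^d$, and this is \eqref{GL}. The map $u$ solves $-\Delta u=\rho(1-|u|^2)u$ and lies in every $L^s$ with $s<\infty$. By elliptic regularity $u$ is smooth, and so is $V$. The function $v=1-|u|^2$ satisfies
$$-\Delta v+2\rho|u|^2v=2|\nabla u|^2\ge0.$$
At a negative minimum of $v$ the left side would be negative, so $v\ge0$. By the strong maximum principle, $v>0$ or $v\equiv0$. In the second case $J_\rho(V)=0$. This is impossible, since small positive constants belong to $\A_k$ and make $J_\rho$ positive. Hence $0<V\le\rho$.

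Finally, at most $k$ eigenvalues of $-\Delta-V$ lie below $0$, so (A) bounds $d$ by some $\ell=\ell(k,M)$. We complete $u$ with zero components.
\end{proof}

\begin{cor}\label{signed}
For every $k\ge0$,
\begin{equation}\label{key}
\tL_k(M)=\sup_{W\in\A_k}\int W<\infty.
\end{equation}
For $k\ge1$, the supremum is unchanged if $W$ is required to be smooth and positive.
\end{cor}

\begin{proof}
For $k=0$, use $Q_W(1)\ge0$. For $k\ge1$, let $L$ be the supremum over the smooth positive elements of $\A_k$. It is finite by Korevaar's bound, and $L\le\tL_k(M)$. Let $V_n$ be a maximizer for $\rho\equiv n$. Every $W\in\A_k$ satisfies
\begin{equation}\label{chain}
\int W-\frac1{2n}\int W^2\le J_n(V_n)\le\int V_n\le L,
\end{equation}
so $\int W\le L$. If $V$ is admissible in \eqref{schr}, then $\min(V,T)\in\A_k$ for all $T>0$. Letting $T\to\infty$ gives $\int V\le L$, and so $\tL_k(M)=L$.
\end{proof}

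\subsection{Step 2: The limit $n\to\infty$}
Fix $k\ge1$, and let $V_n$ and $u_n$ be given by Proposition \ref{pen} with $\rho\equiv n$. By \eqref{key} and \eqref{chain}, both $J_n(V_n)$ and $\int V_n$ tend to $\tL_k(M)$. Since $V_n^2/n=V_n(1-|u_n|^2)$, this means that
\begin{equation}\label{lim}
\int V_n\to\tL_k(M),\qquad\int V_n(1-|u_n|^2)\to0.
\end{equation}
From \eqref{GL} we also have
$$|u_n|\le1,\qquad\int|\nabla u_n|^2=\int V_n|u_n|^2\le\tL_k(M),\qquad\int(1-|u_n|^2)\le\frac{\tL_k(M)}n.$$
After passing to a subsequence, $V_n\,dA\rightharpoonup^*\nu$ for some measure $\nu$, and $u_n\to\phi$ weakly in $H^1$ and strongly in $L^2$, with $|\phi|=1$ almost everywhere.

\begin{lemma}\label{harm}
The map $\phi$ is a smooth minimizing harmonic map into $\Sph^{\ell-1}$.
\end{lemma}

\begin{proof}
We use the conservation laws of Chen \cite{Chen} and Shatah \cite{Sha}. By \eqref{GL}, the vector fields $u_n^a\nabla u_n^b-u_n^b\nabla u_n^a$ are divergence free. Hence so are their distributional limits $\phi^a\nabla\phi^b-\phi^b\nabla\phi^a\in L^2$. Pair the latter with $\nabla(\zeta\phi^a)$, where $\zeta\in C^\infty(M)$, and sum over $a$. As $\sum_a\phi^a\nabla\phi^a=0$, the result is
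$$\int\nabla\phi^b\cdot\nabla\zeta=\int|\nabla\phi|^2\phi^b\zeta.$$
So $\phi$ is weakly harmonic, and it is smooth by (B).

Minimality follows from stability, as in \cite{Vin2}. Put $W=|\nabla\phi|^2$. Since $W$ is bounded, $N(W,\Omega)=0$ for every sufficiently small disc $\Omega$. Let $\psi\in H^1(M,\Sph^{\ell-1})$ satisfy $\psi-\phi\in H^1_0(\Omega,\R^\ell)$. Using first $|\psi|=|\phi|$ and then $-\Delta\phi=W\phi$, and summing $Q_W$ over components, we find
$$\int|\nabla\psi|^2-\int|\nabla\phi|^2=Q_W(\psi)-Q_W(\phi)=Q_W(\psi-\phi)\ge0.\qedhere$$
\end{proof}

The next lemma uses the good points of \cite{KNPP}. The convergence argument is a version of the one in \cite[Lemma 3.6]{Vin1}, where notes of Stern are acknowledged.

\begin{lemma}\label{meas}
Outside a set of at most $k$ points, $\nu=|\nabla\phi|^2\,dA$.
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if it has a neighborhood $\Omega$ with $N(V_n,\Omega)=0$ for infinitely many $n$. If $k+1$ points failed to be good, disjoint neighborhoods of them would contradict \eqref{add} for large $n$. It is therefore enough to prove the identity on such a set $\Omega$. We work along the corresponding subsequence, which changes neither $\nu$ nor $\phi$.

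Let $w_n=u_n-\phi$ and $\eta\in C_c^\infty(\Omega)$. Then $w_n\to0$ in $L^2$ and $\eta^2w_n\rightharpoonup0$ in $H^1$, so
\begin{align*}
\int|\nabla(\eta w_n)|^2&=\int\nabla w_n\cdot\nabla(\eta^2w_n)+\int|\nabla\eta|^2|w_n|^2\\
&=\int\nabla u_n\cdot\nabla(\eta^2w_n)+o(1)=\int V_n\eta^2\,u_n\cdot w_n+o(1).
\end{align*}
Now $2u_n\cdot w_n=|w_n|^2+|u_n|^2-1\le|w_n|^2$. Since $V_n>0$ and $N(V_n,\Omega)=0$, we obtain
$$\int|\nabla(\eta w_n)|^2\le\frac12\int V_n|\eta w_n|^2+o(1)\le\frac12\int|\nabla(\eta w_n)|^2+o(1).$$
Thus $u_n\to\phi$ strongly in $H^1_{\rm loc}(\Omega)$. For $\zeta\in C_c^\infty(\Omega)$, \eqref{lim} and \eqref{GL} now give
$$\int\zeta\,d\nu=\lim\int\zeta V_n|u_n|^2=\lim\int\nabla u_n\cdot\nabla(\zeta u_n)=\int\nabla\phi\cdot\nabla(\zeta\phi)=\int\zeta|\nabla\phi|^2.\qedhere$$
\end{proof}

Set $\mu_n=V_n/\int V_n$ and $\mu_r=|\nabla\phi|^2/\tL_k(M)$. Because $N(V_n)\le k$, we have $\int V_n\le\lambda_k(\mu_ng)\le\tL_k(M)$, so the sequence $\mu_n$ is maximizing. By Lemma \ref{meas}, its limit is $\mu_r\,dA$ plus $K\le k$ atoms. Lemma \ref{harm} and (C) give (i) and (iii). It remains to prove (ii) and to deal with the case $K=k$.

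\section{Proof of Theorem \ref{main}: the atoms}

Property (ii) is a consequence of the following statement, which holds for any maximizing sequence and does not use \eqref{GL}.

\begin{lemma}\label{weight}
Let $V_n\in\A_k$ be nonnegative, with $\int V_n\to\tL_k(M)$ and $V_n\,dA\rightharpoonup^*\nu$. Let $x_1,\dots,x_K$ be distinct atoms of $\nu$, with masses $m_1,\dots,m_K>0$, and put $m_0=\nu(M\setminus\{x_1,\dots,x_K\})$. Then there are integers $j_0\ge0$ and $j_1,\dots,j_K\ge1$, with sum $k$, such that
$$m_0=\tL_{j_0}(M),\qquad m_i=\tL_{j_i}(\Sph^2)\quad(1\le i\le K).$$
\end{lemma}

We prepare the proof with two lemmas. Both come from the IMS localization formula (see \cite[Chapter 3]{CFKS}), in the form
\begin{equation}\label{IMS}
|\nabla(f\sin\theta)|^2+|\nabla(f\cos\theta)|^2=|\nabla f|^2+f^2|\nabla\theta|^2.
\end{equation}
A \emph{cut-off} will be a smooth function $\theta:M\to[0,\pi/2]$. Given $x\in M$, there are cut-offs equal to $\pi/2$ near $x$, supported in any prescribed neighborhood of $x$, and with $\int|\nabla\theta|^2$ as small as we wish. Indeed, fix a smooth $\beta:\R\to[0,\pi/2]$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. In a conformal coordinate $z$ centered at $x$, the function $\beta(T^{-1}\log(r/|z|))$ is supported in $\{|z|\le r\}$ and has energy $O(1/T)$.

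When open subsets of two surfaces are identified by a conformal map, we transfer potentials in such a way that the measure $V\,dA$ is preserved. The integrals defining $Q_V$ are then preserved as well.

\begin{lemma}[Cutting]\label{cut}
Let $\Omega\subset M$ be open and conformally equivalent to an open subset of a closed connected surface $M'$. Let $\theta$ be a cut-off with compact support in $\Omega$. If $V\in L^2(M)$ and $j=N(V,\Omega)$, then
$$\int V\sin^2\theta\le\tL_j(M')+\int|\nabla\theta|^2.$$
\end{lemma}

\begin{proof}
The potential $W=V\sin^2\theta-|\nabla\theta|^2$ has compact support in $\Omega$. Transfer it to $M'$ and extend it by zero. For $f\in C^\infty(M')$, the function $f\sin\theta$ belongs to $C_c^\infty(\Omega)$, and \eqref{IMS} gives
$$Q_V(f\sin\theta)\le Q_W(f),$$
where the right side is computed on $M'$. So multiplication by $\sin\theta$ maps any space on which $Q_W$ is negative definite injectively onto a space on which $Q_V$ is negative definite. Hence $N(W)\le j$ on $M'$, and Corollary \ref{signed} gives $\int W\le\tL_j(M')$.
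\end{proof}

The inequality in the next lemma is the gluing inequality of Colbois and El Soufi \cite{CE}. With potentials of either sign it takes a few lines.

\begin{lemma}[Gluing]\label{glue}
For all integers $a,b\ge0$,
$$\tL_a(M)+\tL_b(\Sph^2)\le\tL_{a+b}(M).$$
Moreover, every open disc in $M$ contains the support of a smooth $W\in\A_b$ with $\int W$ as close to $\tL_b(\Sph^2)$ from below, or larger, as desired.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. By Corollary \ref{signed} there are smooth potentials $U\ge0$ on $M$ and $U'\ge0$ on $\Sph^2$ with $N(U)\le a$, $N(U')\le b$ and
$$\int U\ge\tL_a(M)-\varepsilon,\qquad\int_{\Sph^2}U'\ge\tL_b(\Sph^2)-\varepsilon.$$
Let $D\subset M$ be a disc with a conformal coordinate $z$ centered at $x$, so small that $\int_DU<\varepsilon$. Take a cut-off $\theta$ with compact support in $D$, equal to $\pi/2$ near $x$, with $\int|\nabla\theta|^2<\varepsilon$. Embed $D$ in $\Sph^2=\mathbb C\cup\{\infty\}$ by $z\mapsto Rz$. For large $R$, the image of $\{\theta=\pi/2\}$ carries all the mass of $U'$ except at most $\varepsilon$. Define on $M$
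$$W=U\cos^2\theta+U'\sin^2\theta-|\nabla\theta|^2.$$
Then $\int W\ge\tL_a(M)+\tL_b(\Sph^2)-5\varepsilon$. By \eqref{IMS},
$$Q_W(f)=Q_U(f\cos\theta)+Q_{U'}(f\sin\theta),$$
where the last term is computed on $\Sph^2$. The two terms on the right are nonnegative on subspaces of $C^\infty(M)$ of codimension at most $a$ and at most $b$ respectively. So $N(W)\le a+b$, and Corollary \ref{signed} gives the inequality. For $a=0$ we may take $U=0$. Then $W\in\A_b$ is supported in $D$ and $\int W\ge\tL_b(\Sph^2)-5\varepsilon$, which is the second assertion.
\end{proof}

\subsection*{Proof of Lemma \ref{weight}}
Fix $\varepsilon>0$. Subtracting from $\pi/2$ cut-offs concentrated near $x_1,\dots,x_K$, we obtain a cut-off $\theta_0$ that vanishes near these points and satisfies
$$\int\sin^2\theta_0\,d\nu\ge m_0-\varepsilon,\qquad\int|\nabla\theta_0|^2<\varepsilon.$$
Next choose disjoint coordinate discs $\Omega_i\ni x_i$ whose closures miss the support of $\theta_0$, and put $\Omega_0=M\setminus\bigcup_{i\ge1}\overline{\Omega_i}$. For $i\ge1$, let $\theta_i$ be a cut-off with compact support in $\Omega_i$, equal to $\pi/2$ near $x_i$, with $\int|\nabla\theta_i|^2<\varepsilon$.

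By \eqref{add}, the integers $j_i=N(V_n,\Omega_i)$, $0\le i\le K$, have sum at most $k$. Along a subsequence they do not depend on $n$. Apply Lemma \ref{cut} with $M'=M$ for $i=0$ and with $M'=\Sph^2$ for $i\ge1$, and let $n\to\infty$. We get
$$m_0\le\tL_{j_0}(M)+2\varepsilon,\qquad m_i\le\tL_{j_i}(\Sph^2)+\varepsilon\quad(i\ge1).$$
There are only finitely many possible tuples $(j_0,\dots,j_K)$. One of them occurs for arbitrarily small $\varepsilon$, and for that tuple these inequalities hold with $\varepsilon=0$. Adding them and using Lemma \ref{glue} repeatedly,
$$\tL_k(M)=\sum_{i=0}^Km_i\le\tL_{j_0}(M)+\sum_{i=1}^K\tL_{j_i}(\Sph^2)\le\tL_{j_0+\dots+j_K}(M)\le\tL_k(M).$$
So equality holds at every step, which gives the values of the $m_i$. For $i\ge1$ we have $m_i>0$, hence $j_i\ge1$. By Lemma \ref{glue} with $b=1$, the sequence $\tL_j(M)$ is strictly increasing, so $j_0+\dots+j_K=k$. \qed

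\medskip

Applied to all the atoms of the sequence constructed in Section 2, Lemma \ref{weight} gives (ii). The theorem is thus proved unless $K=k$. In that case $j_0=0$ and $j_1=\dots=j_k=1$. Lemma \ref{glue}, used first on $\Sph^2$ and then on $M$, yields
$$\tL_k(M)=k\,\tL_1(\Sph^2)\le\tL_k(\Sph^2)\le\tL_k(M).$$
We then change the sequence so as to merge the atoms.

\begin{lemma}\label{onepoint}
Suppose that $k\ge1$ and $\tL_k(M)=\tL_k(\Sph^2)$, and let $x\in M$. Then there are smooth positive probability densities $\mu_n$ with $\lambda_k(\mu_ng)\to\tL_k(M)$ and $\mu_n\,dA\rightharpoonup^*\delta_x$.
\end{lemma}

\begin{proof}
Lemma \ref{glue} provides smooth $W_n\in\A_k$, supported in $B(x,1/n)$, with $\int W_n\ge\tL_k(M)-1/n$. Let $V_n$ be given by Proposition \ref{pen} with $\rho_n=n^{-1}+nW_n^2$. Since $W_n^2/\rho_n\le1/n$,
$$\tL_k(M)\ge\int V_n\ge J_{\rho_n}(V_n)\ge J_{\rho_n}(W_n)\ge\tL_k(M)-O(1/n).$$
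Outside $B(x,1/n)$ we have $0<V_n\le\rho_n=1/n$. So $\mu_n=V_n/\int V_n$ has the required properties.
\end{proof}

For this sequence, $K=1\le k-1$ and $\mu_r\equiv0$. Properties (i)--(iii) hold with $j_0=0$, $j_1=k$ and $\phi$ constant. The proof of Theorem \ref{main} is complete.

\begin{remark}
The existence criterion of \cite{Pet2,KNPP} follows at once. Let $k\ge1$ and assume that $\tL_k(M)>\tL_{k-j}(M)+\tL_j(\Sph^2)$ for $1\le j\le k$. Lemma \ref{weight}, applied to a single atom, shows that the sequence of Section 2 has none. The condition $N\le k$ passes to the limit, so $\lambda_k(\mu_rg)=\tL_k(M)$, and $\mu_rg$ is a maximal metric.
\end{remark}

\begin{remark}\label{noatom}
The case $K=0$ cannot be removed from the theorem. Take $k=2$, and suppose that the limit of some maximizing sequence $\mu_n$ has an atom. Truncating the potentials $\lambda_2(\mu_ng)\mu_n$ at high enough levels does not change their limit, so Lemma \ref{weight} applies. Since $\tL_1(\Sph^2)=8\pi$ \cite{Her} and $\tL_2(\Sph^2)=16\pi$ \cite{Nad3}, it shows that $\tL_2(M)$ equals $\tL_1(M)+8\pi$ or $16\pi$. However, two equilateral tori joined by a thin neck give a surface of genus two with $\tL_1(M)\le16\pi$ and $\tL_2(M)>24\pi$; see \cite[Section 1.1]{KNPP}.
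\end{remark}

\end{document}
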